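# The limits of axiomatizability in computability logic with recurrences

Claude

*Autonomous unpublished manuscript*

## Abstract

Japaridze's system **CL4** axiomatizes the fragment of computability logic with parallel connectives, choice connectives, choice and blind quantifiers, and both elementary and general atoms. We determine what happens when recurrence operators are added. One new rule extends soundness and completeness to a class of formulas with arbitrarily nested parallel corecurrences, and neither of the two restrictions on parallel operators that define this class can be lifted. With unrestricted parallel recurrence, validity is $\Pi^1_1$-complete, already for propositional formulas without choice operators. With branching recurrence, first-order validity is $\Pi^2_1$-complete, and some formula is valid exactly if the continuum hypothesis fails. Thus the full logic has no effective axiomatization. The same method shows that the propositional system **CL15** is undecidable.

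## Contents

1. Introduction
2. Logic CL4R and its limits
3. Preliminaries
4. Soundness of CL4R
5. Completeness of CL4R
6. Propositional lower bounds
7. First-order lower bounds
8. Appendix: Proofs of the upper bounds

# 1 Introduction

We use the terminology and notation of Japaridze's articles [6, 7]. The main result of the second, Theorem 2.7, says that **CL4** proves exactly the valid formulas of its language, and that winning strategies can be effectively extracted from proofs.

That language can speak of playing *Chess* on two or on twenty boards, but not on as many boards as one likes. Unlimited reuse is the business of the recurrence operators, which are needed even to express Turing reducibility. The effect of adding them to **CL4** was left in [7] as a task for the future.

Parts of the task have since been carried out. System **CL12** [11] is first-order, but has only elementary atoms and confines recurrence to the top level of antecedents. System **CL15** [10] axiomatizes the propositional logic of negation, the parallel connectives and branching recurrence. For parallel recurrence it is sound but incomplete [17]. Mezhirov and Vereshchagin [14] characterized propositional uniform validity with parallel recurrence in terms of abstract resource semantics, which does not yield an effective proof system. The survey [12, Section 6] records that the very existence of an axiomatization of the full language is unknown. Open Problem 7.4 of [13] asks, among other things, whether **CL15** is decidable and whether its parallel counterpart is axiomatizable.

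We extend the soundness and completeness theorem of [7] beyond recurrence-free formulas, show where such extensions must stop, and find the exact complexity of what lies beyond. All three questions just mentioned receive negative answers. In particular, the decidability argument for **CL15** tentatively proposed in [16] cannot be completed.

Several tools are inherited. Reading a strategy as a pairing of opposite atoms goes back to [2, 8, 14], and enumeration games are used for that purpose in [10]. Our completeness proof combines the counterstrategy method of [6] and the molecules of [7] with classical compactness. Isolating the standard model of arithmetic inside a constructive predicate logic has a precedent in Plisko's work on realizability [15]. The principal new device is a family of formulas that force every successful pairing of atoms to have a prescribed shape.

# 2 Logic CL4R and its limits

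The **parallel recurrence** $\curlywedge A$ consists of copies $0,1,2,\ldots$ of $A$, and the move $n.\alpha$ makes $\alpha$ in copy $n$. The **branching recurrence**, here written $!A$, has a copy of $A$, called a **thread**, for each infinite bitstring. For a finite bitstring $w$, the move $w.\alpha$ makes $\alpha$ in all threads extending $w$. In both games a run is legal iff its moves have the indicated form and it is legal in every copy, and $\top$ wins iff it wins every copy. The **corecurrences** are $\curlyvee A=\neg\curlywedge\neg A$ and $?A=\neg!\neg A$. This definition of $!$ is from [9], where it is proven equivalent to the original one of [5].

**Formulas** are those of **CL4** with these four operators added. Officially, negation applies only to atoms; its other uses, and $\to$, are abbreviations. Admissible interpretations and validity are defined as in [7]. In particular, the universe is the set of constants. A formula is valid iff its closure under choice universal quantifiers is, so our theorems concern closed formulas.

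The language of **CL4R** consists of the formulas without $\curlywedge,!,?$. A **surface** occurrence is now one outside the scopes of choice operators and of $\curlyvee$. The **elementarization** $\|E\|$ replaces surface $\sqcap$- and $\sqcap x$-subformulas by $\top$. It replaces surface $\sqcup$-, $\sqcup x$- and $\curlyvee$-subformulas, as well as surface general literals, by $\bot$. We call $E$ **stable** iff $\|E\|$ is classically valid. In the following rules, brackets indicate surface occurrences.

**A** Infer a stable $E$ from a set of premises that contains every $E[G_i]$ whenever $E=E[G_1\sqcap\ldots\sqcap G_n]$, and contains $E[G(y)]$ for some variable $y$ not in $E$ whenever $E=E[\sqcap xG(x)]$.

**B1** From $E[G_i]$ infer $E[G_1\sqcup\ldots\sqcup G_n]$.

**B2** From $E[G(t)]$ infer $E[\sqcup xG(x)]$. If $t$ is a variable, neither the displayed occurrence nor any free occurrence of $x$ in $G(x)$ may be in the scope of a quantifier on $t$.

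**C** From $E[q(\vec t),\neg q(\vec u)]$ infer $E[P(\vec t),\neg P(\vec u)]$, where $P$ is general and $q$ is a non-logical elementary letter absent from the conclusion.

**R** From $E[G\vee\curlyvee G]$ infer $E[\curlyvee G]$.

The first four rules are those of **CL4**. Writing $N$ for $\curlyvee(\neg P\sqcup\neg Q)$, here is a proof of $\curlywedge(P\sqcap Q)\to P\wedge Q$:

1. $(\neg p\vee(\neg q\vee N))\vee(p\wedge q)$ (Rule **A**)
2. $(\neg P\vee(\neg Q\vee N))\vee(P\wedge Q)$ (Rule **C**, twice)
3. $((\neg P\sqcup\neg Q)\vee((\neg P\sqcup\neg Q)\vee N))\vee(P\wedge Q)$ (Rule **B1**, twice)
4. $N\vee(P\wedge Q)$ (Rule **R**, twice)

**Definition 2.1** A closed **CL4R**-formula is **tame** iff it contains no $\forall$, or contains no quantifier $\sqcup x$ in the scope of $\curlyvee$.

Every closed **CL4**-formula is tame, and on such formulas the two systems coincide.

**Theorem 2.2** *A tame formula $F$ is valid iff $\mathbf{CL4R}\vdash F$. Furthermore, a proof of $F$ can be effectively converted into an HPM that wins $F^*$ for every admissible interpretation $^*$.*

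Completeness for a complexity class is meant with respect to many-one reductions.

**Theorem 2.3** *Validity of formulas without $!,?$ is $\Pi^1_1$-complete. It remains so for each of the following classes:*

*(a) formulas built from $0$-ary general literals using $\wedge,\vee,\curlyvee$ and a single occurrence of $\curlywedge$;*

*(b) formulas $\curlywedge A\to B$, where $A$ and $B$ are closed **CL4**-formulas.*

*The hardness in (b) also holds for formulas $!A\to B$.*

So no effective system can extend Theorem 2.2 by admitting one $\curlywedge$, or by dropping the alternative in Definition 2.1.

A $\Pi^2_1$ sentence consists of universal quantifiers over sets of reals followed by a formula of second-order arithmetic in those parameters.

**Theorem 2.4** *Validity of arbitrary formulas is $\Pi^2_1$-complete, and remains so for formulas without $\curlywedge,\curlyvee$. Some such formula is, provably in ZFC, valid iff the continuum hypothesis fails.*

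**Theorem 2.5** *Provability in **CL15** is undecidable.*

Two limitations should be noted. We do not claim, for the counterinterpretations behind Theorem 2.2, the $\Delta_2$ bound that [7] obtains without recurrences. Nor do we settle whether the propositional language of **CL15** enlarged by $\sqcap,\sqcup$ is axiomatizable.

# 3 Preliminaries

We use the equivalence of HPMs and EPMs [6, Proposition 3.2], together with the following **delay facts**. Suppose $\Delta$ is a $\top$-delay of $\Gamma$ in a static game. If $\Gamma$ is $\top$-won or $\bot$-illegal, then so, respectively, is $\Delta$. If $\Delta$ is $\top$-illegal, then so is $\Gamma$ [7, Lemma 3.18].

## 3.1 Uniform solutions

An interpretation is *perfect* iff each letter is interpreted as a finitary game depending only on its canonical tuple. A **uniform solution** of a closed formula $F$ is an HPM that ignores its valuation tape and wins $F^*$ for every perfect admissible $^*$. The next lemma uses the diagonalization of [6].

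**Lemma 3.1** *A closed formula is valid iff it has a uniform solution. A uniform solution wins under every admissible interpretation.*

**Proof.** For any admissible $^*$ and valuation $e$, we have $e[F^*]=F^\star$, where $^\star$ is the perfect admissible interpretation induced by $(^*,e)$. This is Fact 3.8 and Lemma 3.9 of [7], whose proofs are unaffected by recurrences because these act on each instance of a game separately. So a uniform solution wins every $F^*$.

Suppose there is no uniform solution. Enumerate the HPMs as $\mathcal M_0,\mathcal M_1,\ldots$. Fix canonical tuples, and a variable $z$ occurring neither in them nor in $F$. Let $e_n$ send $z$ to $n$ and all other variables to $0$. Since $e_n$ can be built into a machine, there is a perfect admissible $^{*_n}$ such that $\mathcal M_n$ does not win $F^{*_n}$ on $e_n$. Let $^*$ act as $^{*_n}$ at the valuations with $z=n$. It is admissible, and no machine wins $F^*$. $\square$

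## 3.2 Unfoldings and linkings

Let $F$ be closed, $^*$ perfect, and $\Gamma$ a legal run of $F^*$. The **unfolding** $F_\Gamma$ is the following infinitary formula. Each recurrence becomes the conjunction of its copies, and each corecurrence their disjunction. Each choice subformula becomes the component chosen in $\Gamma$. If no choice was made, it becomes $\top$ in the case of $\sqcap,\sqcap x$, and $\bot$ in the case of $\sqcup,\sqcup x$.

A **port** is an occurrence of a general literal in the unfolding. It is an **input** if unnegated and an **output** if negated. We write $\Gamma_\ell$ for the run played in port $\ell$, with labels reversed if $\ell$ is an output.

A **structure** for an unfolding assigns a predicate on the constants to each elementary letter and, separately, to the letter at each port. The definitions of the game operations immediately give:

> (1) $\top$ wins $\Gamma$ iff $F_\Gamma$ is true in the structure that interprets elementary letters by $^*$ and gives each $P$-port $\ell$ the predicate "$\Gamma_\ell$ is a $\top$-won run of $P^*(\vec c)$".

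Call a closed formula **separated** iff no general atom is in the scope of a choice operator, and all arguments of general atoms are blindly bound variables. Its ports do not depend on the run. By admissibility, the legal runs of $P^*(\vec c)$ do not depend on $\vec c$. Each move is either a **choice move** or a move in ports, and only the former affect the unfolding. A move in ports starts with an **address**, which **covers** the ports where it takes effect.

A **linking** is a set of disjoint pairs, each consisting of an output and an input with the same letter. A structure **respects** it iff linked ports carry equal predicates. The linking **secures** an unfolding iff the latter is true in every structure that respects it.

**Lemma 3.2** *Let $F$ be separated and valid, and let $\Sigma$ be a sequence of choice moves that $\bot$ can legally make whatever $\top$ does. Then there is a run whose choice moves by $\bot$ are those of $\Sigma$ and whose unfolding is secured by some linking.*

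**Proof.** An *enumeration game* allows either player to play any numeral at any time. Its winner depends only on the **signature** of the run: the pair consisting of the set of $\top$'s moves and the set of $\bot$'s moves. Such games are static.

Run a uniform solution against an environment that makes the moves of $\Sigma$ and also plays one numeral at each address, using different numerals at different addresses. The resulting run $\Gamma$ is legal and won under every perfect interpretation of the general letters by enumeration games.

Given two ports, some address covers just one of them. Hence the runs $\Gamma_\ell$ of distinct inputs have distinct signatures, and likewise for outputs. Link an output and an input iff their letters and signatures agree.

Take any structure respecting this linking, and interpret the elementary letters as it does. Declare a legal run of $P^*(\vec c)$ won by $\top$ iff its signature belongs to a $P$-port whose predicate holds at $\vec c$. The structure described in (1) is then the given one, so $F_\Gamma$ is true in it. $\square$

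An occurrence in an unfolding is **plain** iff all threads containing it have the form $1^i000\ldots$. Without $!,?$, every occurrence is plain. A linking is **effective** iff one of the following holds:

- **E1.** Given an address, one can compute finitely many addresses covering disjoint sets, whose union is the set of partners of the ports covered by the given address.
- **E2.** The linking is a recursively enumerable set of pairs of plain ports.

**Lemma 3.3** *Let $F$ be separated and $\mu$ an effective linking. Suppose $\top$ has an algorithm for making legal choice moves such that $\mu$ secures every resulting unfolding. Then $F$ is valid.*

**Proof.** A fair EPM follows that algorithm and also copies, in order, the environment's moves in each linked port into its partner. Under E1 this is done directly. Under E2 it is done by dovetailing. To move in a plain port, the machine uses prefixes of its threads that contain a $0$ and are longer than all bitstrings used so far. Such an address covers no other plain port, and all ports it covers currently have the same run. So legality needs checking only in linked ports.

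Once all pending moves have been copied, the run $\Gamma_\ell$ of a linked input is a $\top$-delay of that of its partner. Suppose the machine makes the first illegal move. Stop the environment there and complete the pending copying between the offending port and its partner. By the delay facts, the first illegal move in the partner is the environment's, which is impossible.

In a legal run, the delay facts show that the predicate which (1) gives a linked input includes that of its partner. Shrinking each such input predicate to its partner's gives a structure respecting $\mu$, in which the unfolding is true. Inputs occur positively, so it was true before shrinking. $\square$

# 4 Soundness of CL4R

**Lemma 4.1** *A **CL4R**-proof of $F$ can be effectively converted into an HPM that wins $F^*$ for every admissible $^*$.*

**Idea.** A finite proof opens only finitely many copies, and the opening of a copy can be imitated in **CL4** by a choice.

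**Proof.** A **$k$-approximation** of a formula is obtained, recursively, by replacing each outermost subformula $\curlyvee G$ by
$$\bot\sqcup\bigl(G_1\vee(\bot\sqcup(G_2\vee\ldots(\bot\sqcup(G_j\vee\bot))\ldots))\bigr),$$
where $j\ge k$ and each $G_i$ is a $k$-approximation of $G$. For $j=0$ this expression means $\bot$. The displayed choices will be called *auxiliary*.

If $E$ has a proof of height at most $k$, then **CL4** proves every $k$-approximation of $E$. This follows by an effective induction on $k$. Approximation preserves elementarization, commutes with substitution, and introduces no variables or non-logical letters. So applications of **A**, **B1**, **B2** and **C** carry over. An application of **R** becomes an application of **B1** to a $(k-1)$-approximation of its premise.

By Theorem 2.7 of [7], we effectively obtain a machine $\mathcal H$ that wins some approximation of $F$ under all admissible interpretations. To play $F$, simulate $\mathcal H$, identifying $G_1,G_2,\ldots$ with the successive copies of $G$. A copy is *opened* when $\mathcal H$ has made the auxiliary choices that expose it. Pass all other moves of $\mathcal H$ to the real play. Pass the environment's moves to $\mathcal H$, oldest first, as soon as all copies containing them are opened.

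In the opened part, both plays have the same choices. In each literal there, the real run is a $\top$-delay of the simulated one. By the delay facts, our machine is not the first to move illegally, and it wins every opened literal that $\mathcal H$ wins. Unopened copies contribute only false disjuncts to the simulated play. Hence the real play is won too. $\square$

# 5 Completeness of CL4R

**Lemma 5.1** *If $F$ is tame and $\mathbf{CL4R}\nvdash F$, then $F$ is not valid.*

**Idea.** The environment keeps the formula describing the current position unprovable, and makes it instable again and again. Every finite part of the unfolding is then falsifiable. Compactness falsifies the whole, and tameness lets us do this on the set of constants.

**Proof.** Interpret each general letter as
$$P^*(\vec x)=\sqcap a\sqcup b\,\check P(a,b,\vec x),$$
where the predicate $\check P$ will be chosen later. Legality does not depend on that choice. A port is *complete*, with *label* $(a,b)$, once both choices have been made in it.

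Fix an HPM. By Lemma 3.1 it suffices to show that it is not a uniform solution. We may assume that it makes no illegal moves against the environment described below.

The environment maintains an unprovable formula $E$, initially $F$. It also maintains a finite set of terms, initially the constants of $F$, with pairwise distinct constants as their *values*. A constant is its own value. In every clock cycle it performs the following round.

1. Replace each surface $\curlyvee G$ of the current $E$ by $G\vee\curlyvee G$.
2. If the machine has made a new move, expand further in the same way until the location of that move is on the surface. If it resolves a $\sqcup$ of $E$, substitute the chosen disjunct. If it chooses $c$ for a $\sqcup x$ of $E$, substitute the term with value $c$, first adding $c$ as a term if there is none.
3. In each surface port where it is $\bot$'s turn, choose a number that $\bot$ has not yet chosen in any port.
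4. Whenever a complete input and a complete output have the same general letter and label, replace their letter in $E$ by a new elementary letter.
5. While $E$ is stable, replace it by an unprovable premise of Rule **A** and make the corresponding move. For a quantifier, use an entirely new variable, give it an unused even value, and choose that value.

Steps 1, 2 and 4 preserve unprovability by Rules **R**, **B1**, **B2** and **C**. The side condition of **B2** holds because the new variables are never bound. In Step 5 an unprovable premise must exist. The step terminates because each replacement reduces the number of choice operators outside the scope of $\curlyvee$. Thus every round ends with $E$ instable. By Step 3, at most one input and one output bear any given label.

Let $\Gamma$ be the resulting run. Every node of its unfolding eventually reaches the surface, so every port that stays incomplete is lost by $\top$. Obtain $T$ from $F_\Gamma$ by replacing those literals by $\bot$, and replacing the letter $P$ of each port labeled $(a,b)$ by a new predicate letter $P_{ab}$. It suffices to falsify $T$ on the set of constants, for we can then put $\check P(a,b,\vec x)=P_{ab}(\vec x)$.

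Let $T_n$ be the finite formula that keeps only the first $n$ disjuncts of every infinite disjunction of $T$.

**Claim 1** *Each $T_n$ is classically falsifiable.*

Take the end of a round by which all nodes of $T_n$ have surfaced and all moves ever made in them have been processed. Replace the free terms of $E$ by their values. This renaming is injective, so $\|E\|$ still has a countermodel.

If a pair with letter $P$ and label $(a,b)$ has been replaced by $q$ in Step 4, interpret $P_{ab}$ as $q$. Any other $P_{ab}$ occurs at most once in $T_n$; interpret it so that this literal is identically false. Now $T_n$ has the same value as the result of deleting some disjuncts from $\|E\|$, so it is false. Claim 1 is proven.

Rename the bound variables of $T$ apart. Let $T^\circ$ result from deleting each $\forall$ and replacing its variable by a new function symbol applied to the existentially quantified variables above it. By Skolemization, each truncation $T_n^\circ$ is falsifiable. Since $T_n^\circ$ implies $T_{n+1}^\circ$, compactness gives one model falsifying them all. They are existential sentences without equality, so we may take its universe to be the set of closed terms built from all constants and the new symbols.

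All conjunctions in $T^\circ$ are finite. Hence, by induction on subformulas, a subformula true under an assignment is true under it in all sufficiently large truncations. So $T^\circ$ is false, and therefore $T$ is false.

If $F$ has no $\forall$, the universe is already the set of constants. Otherwise, by tameness, the machine resolves only finitely many quantifiers $\sqcup x$ of $F$. The environment uses only even values for quantifiers of $F$, so infinitely many constants are absent from $T$. There is then a bijection from the constants onto the closed terms that fixes every constant occurring in $T$. Transporting the model along it completes the proof. $\square$

Lemmas 4.1 and 5.1 prove Theorem 2.2.

# 6 Propositional lower bounds

## 6.1 Clause systems

A **clause** is a nonempty disjunction of literals $X(t)$ or $\neg X(t)$, where $X$ is a set variable and $t$ is one of $n,\ n+1,\ 2n,\ 2n+1,\ 3n$. A **system** is a finite set of clauses. A **solution** assigns sets of positive integers to the set variables so that all clauses hold for all $n\ge1$. The following lemma is in the spirit of [3].

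**Lemma 6.1** *(a) Solvability of systems is undecidable.*

*(b) For every $\Pi^1_1$ set $I$, one can compute from $i$ a system with a distinguished variable $H$ such that:*

- *if $i\in I$, then $H$ is finite in every solution;*
- *if $i\notin I$, then for every countable family of infinite sets of positive integers, there is a solution in which $H$ meets every member of the family.*

**Proof.** It is undecidable whether a finite set of tile types tiles the quadrant [1]. Whether it does so with a given type $d_0$ occurring infinitely often in the first row is $\Sigma^1_1$-complete [4].

Take the clause $\bigvee_d X_d(n)$, where $d$ ranges over tile types. Add $\neg X_d(n)\vee\neg X_{d'}(2n)$ for each horizontally incompatible pair $(d,d')$, and $\neg X_d(n)\vee\neg X_{d'}(3n)$ for each vertically incompatible pair. A solution gives a tiling by placing at $(i,j)$ any $d$ with $2^i3^j\in X_d$. A tiling gives a solution by putting $2^i3^jm$, for all $m$ coprime to $6$, into the set of the tile at $(i,j)$. This proves (a).

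For (b), add the following clauses, some written as implications:
$$\neg D(2n+1),\qquad D(2n)\to D(n),\qquad B(n)\to D(n),\qquad B(n)\to X_{d_0}(n),$$
$$H(n)\to W(n+1),\qquad W(n)\to W(n+1)\vee B(n),\qquad W(n)\to\neg H(n).$$
The first line makes $B$ a set of powers of $2$ carrying $d_0$. The second puts an element of $B$ strictly between any two elements of $H$. So an infinite $H$ yields a recurring tiling.

Conversely, given a recurring tiling, let $D$ be the set of powers of $2$ and let $B=D\cap X_{d_0}$, which is infinite. Choose $H$ by taking successively one element from each member of the given family, each time beyond a further element of $B$. Let $W(n)$ hold iff some $h\in H$ is less than $n$ with no element of $B$ strictly between them. All clauses are satisfied. $\square$

## 6.2 From systems to formulas

**Idea.** One chain of resources announces the values of the set variables at $1,2,3,\ldots$, and further chains test the clauses. The difficulty is that the machine decides how these resources are connected. So, for each literal, we add a mode in which its sender and its receiver must pass a single token back and forth. The same linking has to work in all modes, and this forces the right connections.

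Fix a system, whose clauses we call **hard**. When it has a distinguished $H$, add the **soft** clause $H(n)$, which solutions need not satisfy. Let $\Lambda$ be the set of occurrences of literals in all clauses, and regard each clause as a subset of $\Lambda$. Write $t_\lambda$ for the term of $\lambda$, and $\Lambda_X^+,\Lambda_X^-$ for the sets of positive and negative occurrences of $X$.

The number $1$ has **type** $1$. A number $m\ge2$ has the type $i\in\{2,\ldots,7\}$ congruent to it modulo $6$. Let $i'$ be the type following $i$, so that $7'=2$. Whether $m$ is in the range of $t_\lambda$ depends only on its type. Let $\Lambda_i$ consist of those $\lambda$ for which the numbers of type $i$ are in that range.

The **modes** are the elements of $\Lambda\cup\{0\}$. Take enough $0$-ary elementary letters, and map their truth assignments onto the modes. For a set $J$ of modes, let $[J]$ be a Boolean combination of these letters, without $\top,\bot$, saying that the mode is in $J$. We omit the braces of singletons.

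Using $0$-ary general letters $V_i,U_C,S_\lambda,K_\lambda,Y,Z$, and omitting empty conjunctions, define:
$$\begin{aligned}
O^{\pm}_{i,X}&=\neg[\Lambda_X^{\mp}]\wedge\bigwedge_{\lambda\in\Lambda_i\cap\Lambda_X^{\pm}}S_\lambda,\\
\mathit{Var}_i&=\Bigl(V_i\wedge\bigwedge_{\lambda\in\Lambda_i}([\lambda]\to K_\lambda)\Bigr)\to\Bigl(V_{i'}\wedge\bigwedge_X(O^+_{i,X}\vee O^-_{i,X})\Bigr),\\
\mathit{Cl}_C&=\Bigl([C\cup\{0\}]\wedge([0]\vee U_C)\wedge\bigwedge_{\lambda\in C}([\{0,\lambda\}]\to S_\lambda)\Bigr)\to\Bigl(U_C\wedge\bigwedge_{\lambda\in C}K_\lambda\wedge Z\wedge\neg[0]\Bigr),\\
\mathit{Stop}_i&=\Bigl(\neg[0]\wedge V_i\wedge\bigwedge_{\lambda\in\Lambda}([\lambda]\to K_\lambda)\Bigr)\to Y,\\
\mathit{Root}&=V_1\wedge\bigwedge_CU_C\wedge\bigwedge_{\lambda\in\Lambda}K_\lambda.
\end{aligned}$$
For the soft clause, the final conjunct $\neg[0]$ of $\mathit{Cl}_C$ is omitted. The formulas for the systems of Lemma 6.1(a) and (b) are, respectively,
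$$F_{\rm fin}=\mathit{Root}\wedge\bigwedge_i!\mathit{Var}_i\wedge\bigwedge_C!\mathit{Cl}_C\wedge\bigwedge_i!\mathit{Stop}_i\ \to\ Y,$$
$$F_\infty=\mathit{Root}\wedge\bigwedge_i\curlywedge\mathit{Var}_i\wedge\bigwedge_C\curlywedge\mathit{Cl}_C\ \to\ \curlyvee\curlywedge Z.$$

Both are separated and, having no choice operators, have unique unfoldings. A **cell** is a copy of some $\mathit{Var}_i$, $\mathit{Cl}_C$ or $\mathit{Stop}_i$. The outputs lie in $\mathit{Root}$ and in the conclusions of cells. Given a linking, we describe a structure respecting it by naming the mode and the true outputs. Unlinked inputs are always made false.

## 6.3 Faithfulness

A linking determines a chain of cells. Start at the $V_1$-output of $\mathit{Root}$, pass to the cell linked to it, continue from that cell's $V$-output, and so on while possible. The cells of this chain are distinct, because links are disjoint and each cell has one $V$-input. Call its $\mathit{Var}$-cells $v_1,v_2,\ldots$. The chain may be finite, and may end with a $\mathit{Stop}$-cell. Note that $v_m$ is a copy of $\mathit{Var}_i$, where $i$ is the type of $m$.

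Following $U_C$ instead gives a chain $c^C_1,c^C_2,\ldots$ of copies of $\mathit{Cl}_C$. The linking is **faithful** iff, whenever $\lambda\in C$ and $v_{t_\lambda(n)}$ exists, $c_n^C$ exists and its $S_\lambda$-input is linked to the $S_\lambda$-output of $v_{t_\lambda(n)}$.

**Lemma 6.2** *Every linking that secures $F_{\rm fin}$ or $F_\infty$ is faithful.*

**Proof.** Fix $\lambda\in C$ and work in mode $\lambda$. Write $p_n=v_{t_\lambda(n)}$ and $c_n=c_n^C$. Cells of clauses other than $C$ have false premises. The premise of any other cell is true iff its *needed* inputs are true. These are:

- for a $\mathit{Var}$- or $\mathit{Stop}$-cell, its $V$-input and its $K_\lambda$-input, if present;
- for a $\mathit{Cl}_C$-cell, its $U_C$- and $S_\lambda$-inputs.

Let $\mathit{Root}$ *fire* at stage $0$. A cell of one of the listed kinds fires at the first finite stage when all its needed inputs are linked to outputs of things that have fired earlier. Make true exactly the outputs of whatever fires. A cell that fires then has a true conclusion, and any other cell has a false premise. So the antecedent is true, and hence so is the consequent.

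Tracing $V$- and $U_C$-inputs backwards shows that only cells on the chains fire, and that each chain fires in order. Among the $v_m$, only the $p_n$ have $S_\lambda$-outputs or need $K_\lambda$.

We show by induction on $n$ that, if $c_n$ fires, then its $S_\lambda$-input is linked to $p_n$. That input is linked to some $p_a$ that fired earlier. So $p_1,\ldots,p_a$ all fired before $c_n$. They used $a$ distinct $K_\lambda$-outputs, which can only belong to $\mathit{Root},c_1,\ldots,c_{n-1}$. Hence $a\le n$. The $S_\lambda$-outputs of $p_1,\ldots,p_{n-1}$ are taken, by the induction hypothesis, so $a=n$.

For $F_\infty$, the truth of the consequent requires infinitely many true $Z$-outputs, so all $c_n$ exist and fire. For $F_{\rm fin}$, a $\mathit{Stop}$-cell fires and ends the $V$-chain. If that chain contains exactly $p_1,\ldots,p_a$, then these cells and the $\mathit{Stop}$-cell use $a+1$ distinct $K_\lambda$-outputs, so $c_1,\ldots,c_a$ fire. In both cases every existing $p_n$ is linked as required. $\square$

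## 6.4 The reductions

**Lemma 6.3** *(a) $F_{\rm fin}$ is valid iff its system has no solution.*

*(b) For the system that Lemma 6.1(b) assigns to $i$, $F_\infty$ is valid iff $i\in I$.*

**Proof.** *Invalidity.* Suppose the formula is valid although, in (a), a solution exists or, in (b), $i\notin I$. Lemmas 3.2 and 6.2 give a faithful securing linking.

In (a), take any solution. In (b), consider the copies of $\curlywedge Z$ all of whose ports are linked to cells $c_n$ of the soft chain. Each such copy determines an infinite set of indices $n$. Take a solution whose $H$ meets all these countably many sets.

Work in mode $0$. Make true the outputs of $\mathit{Root}$ and the $V$-outputs of all $v_m$. Make the $S_\lambda$-output of $v_{t_\lambda(n)}$ true iff the solution falsifies $\lambda$ at $n$. Make the outputs of a soft cell true iff its $S$-input is true. All other outputs are false.

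Each $v_m$ has a true conclusion: $O^+_{i,X}$ holds there if $m\notin X$, and $O^-_{i,X}$ holds if $m\in X$. The other $\mathit{Var}$-cells and all $\mathit{Stop}$-cells have false premises. By faithfulness, a true $S_\lambda$-input can only belong to a cell $c_n^C$ with $\lambda$ false at $n$. So every hard clause cell has a false premise. The soft cells are true by construction. Thus the antecedent is true.

On the other hand, no $Y$-output is true, and a $Z$-output is true only at a soft $c_n$ with $n\notin H$. By the choice of $H$, every copy of $\curlywedge Z$ has a false port. So the consequent is false, a contradiction.

*Validity in (b).* Let $i\in I$. Effectively select cells and link them into infinite chains $v_m$ and $c_n^C$. Link the $S$-ports faithfully. For $\lambda\in C$, link the $K_\lambda$-output of $\mathit{Root}$ to $v_{t_\lambda(1)}$, and that of $c_n^C$ to $v_{t_\lambda(n+1)}$. For each $C$ and $j\ge0$, reserve a copy of $\curlywedge Z$, and link its ports bijectively to the $Z$-outputs of those $c_n^C$ for which $n$ is an odd multiple of $2^j$.

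Consider a structure respecting this linking in which the antecedent is true. In a mode $\lambda\in C$, induction along
$$v_1,\ldots,v_{t_\lambda(1)},\ c_1^C,\ v_{t_\lambda(1)+1},\ldots,v_{t_\lambda(2)},\ c_2^C,\ \ldots$$
shows that all these cells have true premises and conclusions. So the copies reserved for $C$ are true.

In mode $0$, all $v_m$ have true conclusions. Put $m\notin X$ iff $O^+_{i,X}$ holds in $v_m$. Whenever a literal $\lambda\in C$ is false at $n$, the $S_\lambda$-input of $c_n^C$ is then true. A hard cell has a false conclusion in this mode, so its premise is false. We have therefore defined a solution, and $H$ is finite. The $Z$-output of the soft $c_n$ is true for every $n\notin H$, so some reserved copy is true. Lemma 3.3 now gives validity.

*Validity in (a).* If there is no solution, compactness gives an $N$ such that the clause instances whose arguments are all at most $N$ are jointly unsatisfiable. Use plain cells $v_1,\ldots,v_N$ and $c_1^C,\ldots,c_N^C$, with those of the above $V$-, $U$-, $S$- and $K$-links whose ends lie in these cells or in $\mathit{Root}$. End the $V$-chain with a plain $\mathit{Stop}$-cell. For $\lambda\in C$, link its $K_\lambda$-input to the last $c_n^C$ with $t_\lambda(n)\le N$, or to $\mathit{Root}$ if there is none.

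Assume the antecedent is true. In a nonzero mode the above induction reaches the $\mathit{Stop}$-cell and yields $Y$. Mode $0$ is impossible, since it would satisfy the chosen instances. Again Lemma 3.3 applies. $\square$

It remains to eliminate the elementary letters. For each such $p$ take a new general letter $P$. In the official form of $F_\infty$, replace the literals $p,\neg p$ by $\curlyvee P,\curlyvee\neg P$. In $F_{\rm fin}$, use $?P,?\neg P$. Interpreting $P$ as $p$ restores the original game, so an invalid formula stays invalid.

In the valid cases we used only plain cells. Extend the linking effectively by joining every plain replacement of $p$ with every plain replacement of $\neg p$, through plain ports reserved for that pair. In a structure respecting the extended linking, either all plain replacements of $p$ are true or all those of $\neg p$ are. Give $p$ the corresponding value. Each plain elementary literal then implies its replacement, so the new unfolding is true by monotonicity.

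The modified $F_\infty$ has exactly one $\curlywedge$ in its official form. This proves the lower bound in Theorem 2.3(a).

The modified $F_{\rm fin}$ is built from $0$-ary general literals by $\wedge,\vee,!,?$. By [10], **CL15** proves such a formula iff it has a uniform solution. Lemmas 3.1, 6.1(a) and 6.3(a) therefore prove Theorem 2.5.

# 7 First-order lower bounds

Let $\mathit{Ax}$ be the conjunction of the axioms of Robinson arithmetic, written relationally with elementary letters. A letter $\approx$ stands for equality, and $\mathit{Ax}$ also says that $\approx$ is a congruence for all elementary letters in use. Arithmetical expressions below abbreviate formulas of this vocabulary. In particular, $\underline n$ is a numeral of the theory rather than a constant.

A model of $\mathit{Ax}$ is **standard** iff each element $c$ is $\approx$-equivalent to a numeral, whose value we denote by $\mathrm{val}(c)$. In any model of $\mathit{Ax}$, an element below a numeral is equivalent to a numeral.

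## 7.1 A single reusable resource

Let $\varphi(r)$ be an arithmetical sentence with an additional unary letter $r$. Put
$$A=\forall y\Bigl(P(y)\to\exists z\bigl(z\approx y+\underline2\wedge P(z)\wedge\sqcap x(x\le z)\bigr)\Bigr),$$
$$B=\mathit{Ax}\wedge\exists y\bigl(y\approx\underline0\wedge P(y)\bigr)\to\varphi(r).$$

**Lemma 7.1** *Each of $\curlywedge A\to B$ and $!A\to B$ is valid iff $\varphi(r)$ is true for all $r\subseteq\mathbb N$.*

**Proof.** Both formulas are separated. Suppose $\varphi(r)$ is always true. Take plain copies $a_1,a_2,\ldots$ of $A$. Link the output in $B$ to the input of $a_1$, and the output of $a_n$ to the input of $a_{n+1}$. In $a_n$, choose the constant $n-1$ for $x$; in the branching case, do this with the prefix $1^n0$.

If all $a_n$ and the antecedent of $B$ are true, induction shows that the output predicate of $a_n$ holds of an element equivalent to $\underline{2n}$, which bounds the constant $n-1$. So the model is standard and $\varphi(r)$ holds. Lemma 3.3 gives validity.

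Now suppose that $\varphi(r)$ fails for some $r$. Consider any unfolding and linking. Following links from the output in $B$ gives a finite or infinite chain $a_1,a_2,\ldots$ of distinct copies. Let $c_n$ be the constant chosen in $a_n$, if there is one. From the list $0,c_1,1,c_2,2,\ldots$ delete undefined entries and repetitions, and let $\mathrm{val}(c)$ be the position of $c$, counting from $0$. This is a bijection onto $\mathbb N$ with $\mathrm{val}(c_n)\le2n$.

Transport arithmetic and $r$ along this bijection. Let the output predicate in $B$ hold only at value $0$, and that of $a_n$ only at value $2n$. Make all other outputs and all unlinked inputs empty. Every copy of $A$ is then true, vacuously so off the chain, while $B$ is false. By Lemma 3.2 the formula is invalid. $\square$

This proves the remaining lower bounds of Theorem 2.3.

## 7.2 Branching recurrence

By *reals* we mean infinite bitstrings. The **even part** of $f$ is the real $n\mapsto f(2n)$, and $s\prec f$ means that the finite string $s$ is an initial segment of $f$. We identify finite bitstrings with natural numbers by a computable bijection.

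**Lemma 7.2** *From a $\Pi^2_1$ sentence $\theta$ one can compute $k\ge2$ and an arithmetical formula $\psi(f_1,\ldots,f_k)$ such that $\theta$ is false iff some set $\mathcal F$ of reals satisfies:*

> (2) *every real is the even part of a member of $\mathcal F$, and $\psi$ holds of all $k$-tuples from $\mathcal F$.*

**Proof.** In $\neg\theta$, replace the quantified sets of reals by their characteristic functions. Put the rest in prenex form and Skolemize, using the axiom of choice and coding numbers by reals. This gives a sentence $\exists h_1\ldots h_m\forall\vec X\,\chi$, where $\chi$ is arithmetical in finitely many terms built from $\vec X$ and the $h_j$.

Merge the functions by writing $h_j(\vec Y)=h(\langle j,\vec Y\rangle)$. Name each argument of $h$ by a further universal variable, with its arithmetical defining condition as a hypothesis. The sentence now has the form
$$\exists h\,\forall X_1\ldots X_k\ \psi\bigl(X_1\oplus h(X_1),\ldots,X_k\oplus h(X_k)\bigr),$$
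where $\oplus$ is interleaving. Given $h$, the reals $X\oplus h(X)$ form a set satisfying (2). Given such a set, choose a member for each even part to obtain $h$. $\square$

Put $\neg\psi$ in prenex form with prefix $\vec Q\vec y$. Its matrix consults only finitely many bits for each $\vec y$. Hence
$$\neg\psi(\vec f)\iff\vec Q\vec y\ \exists s_1\ldots s_k\Bigl(\bigwedge_i s_i\prec f_i\wedge R(\vec y,\vec s)\Bigr),\tag{3}$$
where the arithmetical formula $R$ says that the strings contain all the consulted bits and make the matrix true. Extending the strings preserves $R$.

Let $\mathit{ev}(s,r)$ say that $|s|=2|r|$ and $s(2j)=r(j)$ for all $j<|r|$. For $b=0,1$, let $\beta_b(x,r)$ say that $x<|r|$ implies $r(x)=b$. A **selector** is a formula
$$\langle\alpha_0,\alpha_1\rangle\ =\ !\sqcap x\bigl(\alpha_0(x)\sqcup\alpha_1(x)\bigr).$$
Define
$$\begin{aligned}
\mathit{Cut}&=\exists z\forall u\exists v\exists w\Bigl((v\approx u\vee w\approx u+\underline1)\wedge\langle x\not\approx z\wedge x\not\approx v,\ \ x\not\approx\underline0\wedge x\not\approx w\rangle\Bigr),\\
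\mathit{Gap}&=\exists r\Bigl(\langle\beta_0(x,r),\beta_1(x,r)\rangle\wedge\forall s\bigl(\mathit{ev}(s,r)\to\,?\neg P(s)\bigr)\Bigr),\\
\mathit{Bad}&=\vec Q\vec y\ \exists s_1\ldots s_k\bigl(P(s_1)\wedge\ldots\wedge P(s_k)\wedge R(\vec y,\vec s)\bigr),\\
F_\theta&=\neg\mathit{Ax}\ \vee\ ?\mathit{Cut}\ \vee\ ?\mathit{Gap}\ \vee\ ?\mathit{Bad}.
\end{aligned}$$
This formula is separated. The threads of the three corecurrences in the last line will be called *outer*, and all other threads *inner*.

**Lemma 7.3** *$F_\theta$ is valid iff $\theta$ is true.*

**Idea.** Through a selector, one algorithm presents every real, each in its own outer thread. $\mathit{Cut}$ then disposes of nonstandard models. To falsify $\mathit{Gap}$, a structure must supply a real with the presented even part. Links carry the supplied reals to $\mathit{Bad}$, which tests all $k$-tuples of them.

**Proof.** *Suppose $\theta$ is true.* When the environment chooses $c$ in a selector, with outer prefix $w$ and inner prefix $w'$, the machine answers as follows. For each extension $w_1$ of $w$ of length $\max(|w|,c+1)$, it chooses $\alpha_{w_1(c)}$ with prefixes $w_1,w'$. These moves are legal. In outer thread $\xi$, the selector is then true whenever $\alpha_{\xi(c)}(c)$ holds for all $c$.

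For reals $\xi_1,\ldots,\xi_k$, consider the thread of $?\mathit{Bad}$ that interleaves them. Link its $i$th port to the port of $?\mathit{Gap}$ with outer thread $\xi_i$ and inner thread $1^i0\zeta$, where $\zeta$ interleaves the other $k-1$ reals in order. Apart from the fixed prefixes $1^i0$, this correspondence only permutes bit positions, computably. So it is a linking satisfying E1.

Suppose that a structure respecting this linking falsifies the unfolding. Then $\mathit{Ax}$ holds in it.

The structure is standard. Otherwise, take the outer thread with $\xi(c)=0$ iff $c$ is equivalent to a numeral, and take a nonstandard $z$. For standard $u$ choose $v=z$ and $w\approx u+\underline1$. For nonstandard $u$ choose $v=u$ and $w\approx\underline0$. These choices make $\mathit{Cut}$ true in that thread.

For a real $X$, put $\xi_X(c)=X(\mathrm{val}(c))$. Let $T_X$ consist of the strings $\mathrm{val}(s)$ such that all port predicates in outer thread $\xi_X$ of $?\mathit{Gap}$ hold at $s$. The selector there is true whenever $\mathrm{val}(r)\prec X$, yet $\mathit{Gap}$ is false. So, for every $n$, $T_X$ contains a string of length $2n$ whose even bits agree with $X$. By König's lemma there is a real $f_X$ with even part $X$, every initial segment of which extends to a member of $T_X$.

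Since $\theta$ is true, the set of all $f_X$ violates (2). Thus $\neg\psi(f_{X_1},\ldots,f_{X_k})$ holds for some $X_1,\ldots,X_k$. Look at the thread of $?\mathit{Bad}$ that interleaves $\xi_{X_1},\ldots,\xi_{X_k}$. Its $i$th port predicate holds of a representative of each string in $T_{X_i}$. By (3) and the preservation of $R$ under extensions, $\mathit{Bad}$ is true there. This contradiction, with Lemma 3.3, proves validity.

*Suppose $\theta$ is false*, and let $\mathcal F$ satisfy (2). Let $\Sigma$ choose each constant $c$ in both selectors, with empty outer prefix and inner prefix $1^c0$. Consider any resulting unfolding and any linking. We falsify the unfolding in a structure that respects the linking and interprets arithmetic in the usual way.

In a given outer thread of $?\mathit{Cut}$ or $?\mathit{Gap}$, let $\eta(c)$ be the index of the disjunct chosen by the machine in the selector's inner thread $1^c000\ldots$, or $0$ if it chose none. The truth of the selector implies $\alpha_{\eta(c)}(c)$ for all $c$.

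If $\mathit{Cut}$ were true, the set $\{c:\eta(c)=0\}$ would contain $0$, be closed under successor, and omit $z$. So $\mathit{Cut}$ is false in every thread.

For each outer thread of $?\mathit{Gap}$, choose $f\in\mathcal F$ with even part $\eta$, and give all ports of that thread the predicate $s\prec f$. If the selector holds at $r$, then $r\prec\eta$. The initial segment of $f$ of length $2|r|$ then refutes the second conjunct. So $\mathit{Gap}$ is false in every thread.

Give each linked input the predicate of its partner, and each unlinked input the empty predicate. A thread of $?\mathit{Bad}$ with an unlinked port is false. In any other thread, by (3), $\mathit{Bad}$ asserts $\neg\psi$ of a tuple from $\mathcal F$, and is again false. By Lemma 3.2, $F_\theta$ is invalid. $\square$

This proves the lower bound of Theorem 2.4. The continuum hypothesis says that the reals have a well-ordering with countable proper initial segments. Its negation is therefore a $\Pi^2_1$ sentence, and Lemma 7.3 gives the last assertion of that theorem.

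**Remark 7.4** Later presentations, such as [13], require uniform solutions and allow universes with unnamed individuals. Our propositional results are unaffected by this. So is Lemma 7.3: its refutation takes place on the constants, and its winning strategy does not need every individual to have a name. Lemma 7.1 does need this.

# 8 Appendix: Proofs of the upper bounds

Runs, valuations and computation branches are coded by reals, so an interpretation of the letters of $F$ is coded by a set of reals. Being static, being admissible and the computability of $F^*$ are expressible in second-order arithmetic with this parameter. Hence "$F$ is valid" is a $\Pi^2_1$ sentence computable from $F$. This completes the proof of Theorem 2.4.

Now let $F$ be free of $!,?$, so that its unfoldings are countable. By (1), the outcome of a run $\Gamma$ under a perfect interpretation depends arithmetically on $\Gamma$ and on the following data:

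- the elementary predicates;
- the legal positions of each game $P^*(\vec c)$;
- the winners, in each $P^*(\vec c)$, of the countably many runs $\Gamma_\ell$.

One real codes all this. Admissibility is an arithmetical condition on the legal positions. We claim that it is also an arithmetical condition that the data come from static games.

Fix a prefix-closed set of legal positions and a countable list of legal runs with declared winners. Call a run **$\wp$-marked** iff it is listed with winner $\wp$ or is $\neg\wp$-illegal. A static game with these data exists iff no $\bot$-marked $\Delta$ is a $\top$-delay of a $\top$-marked $\Gamma$. Necessity is clear. For sufficiency, let $\top$ win exactly the $\top$-delays of $\top$-marked runs. This works because $\top$-delay is a reflexive and transitive relation whose converse is $\bot$-delay.

Only countably many pairs $\Gamma,\Delta$ need to be examined. If both runs of an offending pair are illegal, keep only the first $m$ moves of each player in both. For large $m$ this gives a finite offending pair.

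Suppose instead that $\Gamma$ is listed and $\Delta$ has a shortest illegal initial segment $\Phi$. Replace $\Delta$ by $\Phi$ followed by the remaining moves of $\Gamma$ in their original order. The result is still $\top$-illegal. It is still a $\top$-delay of $\Gamma$, because every $\bot$-move that precedes, in $\Gamma$, a $\top$-move of $\Phi$ already precedes it in $\Phi$. The case where only $\Gamma$ is illegal is symmetric.

All runs to be examined are thus specified by finite positions and indices in the list, which proves the claim.

By Lemma 3.1, $F$ is valid iff there is a machine such that, for every computation branch of it and all data satisfying these arithmetical conditions, the run spelled by the branch is won. Since $\Pi^1_1$ is effectively closed under number quantifiers, this is equivalent to a $\Pi^1_1$ sentence computable from $F$. Theorem 2.3 is proven. $\square$
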